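\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Multitype branching processes and $\Lambda$-coalescents]{The exact coalescent structure of multitype branching processes and the speed of multitype $\Lambda$-coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnston and Lambert proved that, for a fixed sample size and over an infinitesimal time, the genealogy of a multitype continuous-state branching process has the merger rates of a multitype $\Lambda$-coalescent. We extend this correspondence to all times and to infinite samples. For every branching mechanism and every initial state, the genealogy conditioned on the path of the population size is exactly a multitype $\Lambda$-coalescent driven by that path, even when types die out and reappear. We list the mechanisms for which the dependence on the population size reduces to a time change. We then show that the block counts of any multitype $\Lambda$-coalescent follow the Laplace exponent of a branching process, uniformly over large sample sizes. This proves the conjecture of Johnston, Kyprianou and Rogers on the speed of coming down from infinity, and shows that the genealogy of a branching process and its local coalescent come down at the same speed.
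\end{abstract}

\maketitle

\section{Introduction}

\subsection{From a local to an exact correspondence}
Let $Z$ be a continuous-state branching process (CSBP) with $d$ types. Its parameters, recalled in Section \ref{sec:csbp}, are drift coefficients $\kappa_{c,j}$, Brownian coefficients $\beta_c$ and L\'evy measures $\nu_c$. Draw $k_i$ particles uniformly from the type $i$ population at time $T$, for each $i$, and follow their ancestral lines into the past.

Johnston and Lambert \cite{JL} computed the finite dimensional distributions of the resulting forest, averaged over $Z$, and deduced the following local theorem. Suppose $Z(0)=x\in(0,\infty)^d$, and fix a group of sampled particles containing $\alpha_i$ of type $i$, where $\alpha\ne0,\e_c$. As $T\to0$, the probability that this group has a common time $0$ ancestor of type $c$, and that nothing happens to the other lines, is $TR^x_{k,\alpha\to c}+o(T)$, where
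\begin{equation}\label{eq:local}
R^x_{k,\alpha\to c}=\sum_{j\ne c}\ind_{\alpha=\e_j}\kappa_{c,j}\frac{x_c}{x_j}+\ind_{\alpha=2\e_c}\frac{2\beta_c}{x_c}+x_c\int s^\alpha(1-s)^{k-\alpha}\,T_x^\#\nu_c(\dd s).
\end{equation}
Here $T_x^\#\nu_c$ is the image of $\nu_c$ under $r\mapsto(r_j/(x_j+r_j))_j$. These are the rates of a multitype $\Lambda$-coalescent in the sense of \cite{JKR}, whose parameter we call $\Lambda^x$.

The local theorem concerns one derivative at $T=0$ for one fixed $k$. It leaves two questions open.
\begin{quote}
Is the genealogy a multitype $\Lambda$-coalescent in an exact sense, over the whole of $[0,T]$? Does the $\Lambda^x$-coalescent still describe the genealogy when the sample is infinite?
\end{quote}
We answer both. Here is an informal version of the first answer, which is Theorem \ref{thm:exact}.

\begin{thm}\label{thm:intro1}
For any $d$-type CSBP, conditionally on the whole path $(Z(t))_{0\le t\le T}$, the ancestral lines of a uniform sample form a Markov chain which runs backwards in time as follows.
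\begin{itemize}
\item Each line of type $j$ changes to type $c$ at rate $\kappa_{c,j}Z_c(t)/Z_j(t)$.
\item Each pair of lines of type $c$ merges at rate $2\beta_c/Z_c(t)$.
\item At a jump of $Z$, each line of type $j$ is selected with probability $\Delta Z_j(t)/Z_j(t)$, and the selected lines merge into one line, whose type has the explicit law \eqref{eq:parent}.
\end{itemize}
This chain makes finitely many transitions and never occupies an empty type.
\end{thm}

\subsection{A quick example}
In a two-type Feller diffusion, the second coordinate satisfies
\[
\dd Z_2=\sqrt{2\beta_2Z_2}\,\dd B_2+(\kappa_{1,2}Z_1+\kappa_{2,2}Z_2)\,\dd t .
\]
While $0<\kappa_{1,2}Z_1<\beta_2$, the type $2$ population can vanish and be recreated infinitely often. The rates in \eqref{eq:local} blow up at each of these times, so it is not clear in advance that they define a process on $[0,T]$. Theorem \ref{thm:intro1} says that they do. Given $Z$, the genealogy is a structured coalescent, and every line leaves type $2$ before it reaches a zero of $Z_2$. This boundary behaviour has no counterpart for $d=1$, where zero is absorbing, and it is the main obstacle in the proof.

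\subsection{Infinite samples}
Let $u(t,\la)$ be the Laplace exponent of $Z$. The next statement summarises Theorems \ref{thm:speed} and \ref{thm:same}.

\begin{thm}\label{thm:intro2}
Suppose each type satisfies Grey's condition, and let $v(t)=u(t,\infty)$. Almost surely, as $t\downarrow0$, the population at time $T$ has $(Z_c(T)+o(1))v_c(t)$ ancestors of type $c$ at time $T-t$, and the $\Lambda^x$-coalescent started from infinity has $(x_c+o(1))v_c(t)$ blocks of type $c$ at time $t$. More generally, every multitype $\Lambda$-coalescent satisfying the criterion of \cite{JKR} for coming down from infinity does so at the speed conjectured there.
\end{thm}

The types cannot be treated one at a time. Take $\psi_1(\la)=\la_1^2-\kappa\la_2$ and $\psi_2(\la)=\la_2^\gamma$, with $\kappa>0$ and $1<\gamma<3/2$. Then $v_2(t)=((\gamma-1)t)^{-1/(\gamma-1)}$, and the Riccati equation $\dot v_1=-v_1^2+\kappa v_2$ gives $v_1\sim\sqrt{\kappa v_2}$. This is far larger than the one-type speed $1/t$. In general the coupling between types is not integrable at $t=0$, and we control it by a maximal inequality that does not depend on its strength (Lemma \ref{lem:max}).

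\subsection{Further discussion of related work}
For $d=1$, the description of the genealogy given the total mass goes back to Perkins \cite{Per} and to the lookdown construction of Donnelly and Kurtz \cite{DK}; see also Birkner et al.\ \cite{B7} and Labb\'e \cite{Lab}. It is shown in \cite{B7} that a time change turns the genealogy into a $\Lambda$-coalescent precisely in the stable case. Harris, Johnston and Pardo \cite{HJP} obtain such a time change for a one-type process with immigration.

For $d\ge2$, the closest work after \cite{JL} is that of Gonz\'alez Casanova, Kurt, Nu\~nez and P\'erez \cite{GKNP}. They obtain the local coalescent as the dual of a frequency process whose population size is held fixed by repeated resampling, so their correspondence is also local. The first two rules of Theorem \ref{thm:intro1} are those of Notohara's structured coalescent \cite{Not}, and rates of this form along a given population trajectory are used in phylodynamics \cite{Volz}. Samples from multitype Galton--Watson trees are studied in \cite{APH}. We know of no earlier proof of Theorem \ref{thm:intro1} for interacting types.

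The one-type speed of coming down from infinity is due to Berestycki, Berestycki and Limic \cite{BBL1,BBL2}, from whom we borrow the idea of decomposing the logarithm of the block count into a drift and a martingale. Johnston, Kyprianou and Rogers \cite{JKR} gave the multitype criterion for coming down and conjectured the speed. Large samples from structured Kingman coalescents with fast migration are linked to multitype CSBPs in \cite{CMS}. Maximal inequalities for stochastic convolutions are known for contractions of a $2$-smooth norm \cite{vNV}. The matrices that arise here contract the supremum norm, so we argue differently.

\subsection{Overview}
\begin{itemize}
\item Section \ref{sec:exact} states the exact correspondence and the classification of time changes.
\item Section \ref{sec:large} states the results on large and infinite samples.
\item Sections \ref{sec:exactproof} and \ref{sec:largeproof} prove the results of Sections \ref{sec:exact} and \ref{sec:large} respectively.
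\end{itemize}

\section{The exact coalescent structure of CSBPs}\label{sec:exact}

We use multi-index notation, and $\e_1,\dots,\e_d$ is the standard basis. Products, quotients, logarithms and exponentials of vectors are taken coordinatewise. We write $z\succ n$ if $z_j>0$ whenever $n_j>0$.

\subsection{Multitype CSBPs and their genealogy}\label{sec:csbp}
A branching mechanism is a map $\psi$ with components
\begin{equation}\label{eq:psi}
\psi_c(\la)=-\sum_j\kappa_{c,j}\la_j+\beta_c\la_c^2+\int\big(e^{-\ip{\la}{r}}-1+\la_cr_c\ind_{r_c\le1}\big)\nu_c(\dd r),
\end{equation}
where $\kappa_{c,j}\ge0$ for $j\ne c$, $\beta_c\ge0$, and $\nu_c$ is a measure on $\R^d_{\ge0}\setminus\{0\}$ with
\begin{equation}\label{eq:int}
\int\Big(r_c^2\wedge1+\sum_{j\ne c}r_j\wedge1\Big)\nu_c(\dd r)<\infty .
\end{equation}
We use the following standard facts \cite[Section 2]{DFS}. The equation $\partial_tu=-\psi(u)$, $u(0,\la)=\la$, defines a smooth semiflow on $(0,\infty)^d$. Each $u_c(t,\cdot)$ is the Laplace exponent of a possibly killed $\R^d_{\ge0}$-valued subordinator:
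\begin{equation}\label{eq:LK}
u_c(t,\la)=u_c(t,0)+\ip{b_c}{\la}+\int(1-e^{-\ip{\la}{r}})\mu_c(\dd r),
\end{equation}
where $u_c(t,0)\ge0$, $b_c\in\R_{\ge0}^d$, and $b_c,\mu_c$ depend on $t$. The CSBP is the Feller process with $\E_x[e^{-\ip{\la}{Z(t)}}]=e^{-\ip{x}{u(t,\la)}}$, and its generator is
\[
\Lc g(z)=\sum_cz_c\Big(\sum_j\kappa_{c,j}\partial_jg+\beta_c\partial_c^2g+\int\big(g(z+r)-g(z)-r_c\ind_{r_c\le1}\partial_cg\big)\nu_c(\dd r)\Big).
\]
It may explode at a time $\zeta$, the limit of its exit times from balls, and we set functions of $Z(t)$ to zero for $t\ge\zeta$. Before $\zeta$ it is a semimartingale whose jump measure has compensator $\sum_cZ_c(t-)\nu_c(\dd r)\dd t$ \cite[Theorem II.2.42]{JS}.

The genealogy across a mesh $0=t_0<\dots<t_m=T$ is defined by the construction of Bertoin and Le Gall \cite{BLG}. Put $\Delta_\ell=t_\ell-t_{\ell-1}$, let $S^{\ell,c}$ be independent subordinators with exponents $u_c(\Delta_\ell,\cdot)$, and set $Z(t_\ell)=\sum_cS^{\ell,c}(Z_c(t_{\ell-1}))$. Killing corresponds to explosion. The type $j$ population at time $t_\ell$ is the interval $(0,Z_j(t_\ell))$, cut into $d$ consecutive pieces of lengths $S^{\ell,c}_j(Z_c(t_{\ell-1}))$. The point at position $y$ within the $c$th piece has as its parent the type $c$ particle $\inf\{a:S_j^{\ell,c}(a)>y\}$.

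Fix a non-zero $k\in\mathbb{Z}^d_{\ge0}$. On the event $\{T<\zeta,\ Z(T)\succ k\}$, a \emph{$k$-sample} consists of $k_i$ independent uniform points of type $i$ at time $T$, for each $i$. A \emph{typed partition} is a partition of the labels $\{(i,j):1\le i\le d,\ 1\le j\le k_i\}$ together with a type for each block. The \emph{ancestral partition} at time $t_\ell$ groups the labels by their ancestor at that time, and gives each block the type of this ancestor. At time $T$ it is the partition $\xi_*$ into singletons with their own types.

\subsection{The coalescent driven by $Z$}
For a typed partition $\xi$, let $n(\xi)$ count its blocks by type. For a non-empty set $B$ of its blocks, let $\alpha(B)$ count $B$ by type, and let $\xi^{B,c}$ be obtained by merging $B$ into one block of type $c$. Note that $\xi^{B,c}=\xi$ exactly when $\alpha(B)=\e_c$. We call $\xi$ \emph{admissible} for $z$ if $z\succ n(\xi)$.

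Let $h_c$ be the density of $\nu_c$ with respect to $\nu_1+\dots+\nu_d$. At a jump time $t$ of $Z$ put
\begin{equation}\label{eq:parent}
y_j(t)=\frac{\Delta Z_j(t)}{Z_j(t)},\qquad p_c(t)=\frac{Z_c(t-)h_c(\Delta Z(t))}{\sum_iZ_i(t-)h_i(\Delta Z(t))},
\end{equation}
with $y_j(t)=0$ if $Z_j(t)=0$. Almost surely the last denominator is positive at every jump. For predictable $H_c\ge0$,
\begin{equation}\label{eq:comp}
\sum_{s\le t}p_c(s)H_c(s,\Delta Z(s))\quad\text{has compensator}\quad\int_0^tZ_c(s)\int H_c(s,r)\nu_c(\dd r)\,\dd s.
\end{equation}
For $n=n(\xi)$ and $\alpha=\alpha(B)\ne\e_c$, define a measure on $\{t:Z(t)\succ n\}$ by
\begin{equation}\label{eq:A}
\begin{split}
A_{\xi,B,c}(\dd t)={}&\Big(\sum_{j\ne c}\ind_{\alpha=\e_j}\kappa_{c,j}\frac{Z_c(t)}{Z_j(t)}+\ind_{\alpha=2\e_c}\frac{2\beta_c}{Z_c(t)}\Big)\dd t\\
&+\sum_{s:\Delta Z(s)\ne0}p_c(s)\,y(s)^\alpha(1-y(s))^{n-\alpha}\,\delta_s(\dd t),
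\end{split}
\end{equation}
and let $A_\xi$ be the sum of these measures. Its atoms have mass at most one.

Call a compact subinterval of $[0,\zeta)$ \emph{good for $\xi$} if on it $Z_j$ is bounded away from zero for every $j$ with $n_j>0$. By \eqref{eq:int} and \eqref{eq:comp}, almost surely $A_\xi$ is finite on every good interval. Transitions at time $t$ lead only to states admissible for $Z(t-)$. If $\xi$ is admissible for $Z(t)$ but not for $Z(t-)$, then $A_\xi(\{t\})=1$.

\begin{defn}\label{def:chain}
Given $Z$, the \emph{coalescent driven by $Z$} is the following chain $\Pi$, run backwards in time. From state $\xi$ at time $t$, it stays at $\xi$ down to time $s$ with probability
\[
\Theta_\xi(s,t)=e^{-A^{\mathrm{cont}}_\xi((s,t])}\prod_{s<r\le t}(1-A_\xi(\{r\})),
\]
where $A_\xi^{\mathrm{cont}}$ is the diffuse part of $A_\xi$. Its first transition occurs in $\dd s$ and leads to $\xi^{B,c}$ with probability $\Theta_\xi(s,t)A_{\xi,B,c}(\dd s)$. The chain is killed if its transitions accumulate, or if it reaches a time $s$ in a state that is not admissible for $Z(s)$. The state $\Pi(s)$ takes account of the transitions at times greater than $s$.
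\end{defn}

\subsection{The exact correspondence}

\begin{thm}\label{thm:exact}
Let $\psi$ be any branching mechanism, $x\in\R^d_{\ge0}$, $T>0$ and $k\ne0$. On the event $\{T<\zeta,\ Z(T)\succ k\}$, let $\Pi$ be the coalescent driven by $Z$ with $\Pi(T)=\xi_*$.
\begin{enumerate}
\item[(i)] Almost surely, $\Pi$ reaches time $0$ without being killed.
\item[(ii)] For every mesh, $(Z(t_\ell),\Pi(t_\ell))_{0\le\ell\le m}$ has, on this event, the joint law of the population sizes and the ancestral partitions of a $k$-sample.
\end{enumerate}
Consequently, the ancestral process of a $k$-sample, conditioned on the whole path of $Z$, is the coalescent driven by $Z$.
\end{thm}

The last assertion follows from (ii) for any joint construction of $Z$ and its genealogy having the mesh laws of Section \ref{sec:csbp}. Part (ii) also shows that the chains for different $k$ are consistent, so they define the ancestral process of an infinite sample.

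Averaging over $Z$ returns the forest law of \cite{JL}. Moreover, by \eqref{eq:comp}, the compensator of $A_{\xi,B,c}$ is $R^{Z(t)}_{n,\alpha\to c}\,\dd t$ while $Z(t)\in(0,\infty)^d$. Thus the local rates \eqref{eq:local} are the mean rates of the exact ones.

\subsection{When a time change suffices}
The one-type time change of \cite{B7} rests on the factorisation of the rates into a function of the population size and a fixed array. With several types this almost never happens.

\begin{thm}\label{thm:timechange}
Suppose the rates \eqref{eq:local} are not all zero. There is a function $H>0$ with $R^x_{k,\alpha\to c}=H(x)R^{(1,\dots,1)}_{k,\alpha\to c}$ for all $x\in(0,\infty)^d$ and all $k,\alpha,c$ if and only if, up to adding a multiple of $\la_i$ to each $\psi_i$, one of the following holds.
\begin{enumerate}
\item[(i)] $\psi_c(\la)=a_c\la_c\log\la_c$ for every $c$, with $a_c\ge0$. Here $H=1$.
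\item[(ii)] Only one component is non-zero, namely $\psi_c(\la)=a(\gamma-1)\la_c^\gamma$ with $a>0$ and $\gamma\in(0,2]\setminus\{1\}$. Here $H(x)=x_c^{1-\gamma}$.
\item[(iii)] Only one component is non-zero, namely $\psi_c(\la)=-a\la_j^\gamma$ with $j\ne c$, $a>0$ and $\gamma\in(0,1]$. Here $H(x)=x_cx_j^{-\gamma}$.
\end{enumerate}
In particular, the rates of an irreducible CSBP with $d\ge2$ never factorise.
\end{thm}

\section{Large samples and the speed of coming down from infinity}\label{sec:large}

\subsection{A uniform approximation}
A multitype $\Lambda$-coalescent \cite{JKR} is specified by constants $\rho_{c,j}\geq0$ for $j\ne c$, constants $\rho_c\ge0$, and measures $Q_c$ on $[0,1]^d\setminus\{0\}$ that integrate $s_c^2+\sum_{j\ne c}s_j$. When there are $n$ blocks, any given $\alpha\neq0,\e_c$ of them merge into one block of type $c$ at rate
\[
\sum_{j\ne c}\ind_{\alpha=\e_j}\rho_{c,j}+\ind_{\alpha=2\e_c}\rho_c+\int s^\alpha(1-s)^{n-\alpha}Q_c(\dd s).
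\]
Let $N(t)$ count the blocks by type. The mean velocity of $N$ in state $q$ is $\Phi(q)$, where
\begin{equation}\label{eq:Phi}
\begin{split}
\Phi_c(q)={}&\sum_{j\ne c}\Big(\rho_{c,j}q_j-\rho_{j,c}q_c-q_c\int s_cQ_j(\dd s)\Big)-\frac{\rho_c}{2}q_c(q_c-1)\\
&+\int\big(1-(1-s)^q-q_cs_c\big)Q_c(\dd s).
\end{split}
\end{equation}
In the next definition and theorem we allow each component of a branching mechanism to contain a non-positive constant term, which represents killing. The stated properties of $u$, including \eqref{eq:LK}, are unaffected \cite{DFS}.

\begin{defn}
A branching mechanism $\psi$ \emph{matches} $\Lambda$ if there is a constant $C$ with $|\Phi_c(q)+\psi_c(q)|\le Cq_c$ for all $c$ and all $q\in[1,\infty)^d$.
\end{defn}

Lemma \ref{lem:match} shows that $-\Phi$ is itself a branching mechanism, so every $\Lambda$ has a match. The next theorem therefore applies whether or not the coalescent comes down from infinity.

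\begin{thm}\label{thm:uniform}
Let $\psi$ match $\Lambda$ and have Laplace exponent $u$. There is a constant $C$ such that, for all $k\in\{1,2,\dots\}^d$, $t>0$ and $\eps\in(0,1]$, the coalescent with $N(0)=k$ satisfies
\[
\P\Big(\sup_{s\le t}\max_c\Big|\log\frac{N_c(s)}{u_c(s,k)}\Big|>\eps\Big)\le\frac{C}{\eps^2}\Big(t+\frac{1}{\min_ck_c}\Big).
\]
\end{thm}

\subsection{The speed of a multitype $\Lambda$-coalescent}
The criterion of \cite{JKR} for coming down from infinity is that, for every $c$,
\begin{equation}\label{eq:cdi}
\int^\infty\frac{\dd q}{\psi^\Lambda_c(q)}<\infty,\qquad\text{where }\psi_c^\Lambda(q)=\frac{\rho_c}{2}q^2+\int(e^{-qs_c}-1+qs_c)Q_c(\dd s).
\end{equation}
The following theorem proves the conjecture stated in the introduction of \cite{JKR}, with a rate.

\begin{thm}\label{thm:speed}
Assume \eqref{eq:cdi}. The equation $\dot v=\Phi(v)$ has a unique solution $v:(0,\infty)\to(0,\infty)^d$ with $v_c(0+)=\infty$ for every $c$. For the coalescent started with infinitely many blocks of each type, and all $t>0$ and $\eps\in(0,1]$,
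\begin{equation}\label{eq:speed}
\P\Big(\sup_{0<s\le t}\max_c\Big|\log\frac{N_c(s)}{v_c(s)}\Big|>\eps\Big)\le\frac{Ct}{\eps^2}.
\end{equation}
In particular, $N_c(t)/v_c(t)\to1$ almost surely as $t\downarrow0$, for every $c$.
\end{thm}

The scale $\sqrt t$ in \eqref{eq:speed} cannot be improved, since it is the order of the relative fluctuations for Kingman's coalescent \cite{Ald}.

\subsection{The correspondence for infinite samples}
We say that $\psi$ satisfies \emph{Grey's condition} if, for each $c$, we have $\psi_c(q\e_c)>0$ for large $q$ and $\int^\infty\dd q/\psi_c(q\e_c)<\infty$. Write $u(t,\infty)$ for the increasing limit of $u(t,\la)$ as $\min_c\la_c\to\infty$.

\begin{thm}\label{thm:same}
Let $Z$ be a CSBP whose mechanism \eqref{eq:psi} satisfies Grey's condition, and put $v(t)=u(t,\infty)$.
\begin{enumerate}
\item[(i)] For $x\in(0,\infty)^d$, the $\Lambda^x$-coalescent started with infinitely many blocks of each type satisfies $N_c(t)/v_c(t)\to x_c$ almost surely as $t\downarrow0$.
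\item[(ii)] Take an infinite sample from each non-empty type at time $T$, and let $M_c(t)$ be its number of type $c$ ancestors at time $T-t$. Then $M_c(t)/v_c(t)\to Z_c(T)$ almost surely on $\{T<\zeta\}$ as $t\downarrow0$.
\end{enumerate}
\end{thm}

\section{Proofs of the exact coalescent structure}\label{sec:exactproof}

We compute one Laplace transform twice, first for the genealogy and then for the coalescent driven by $Z$.

\subsection{The transform of the genealogy}
Let $\theta\in(0,\infty)^d$. Suppose each block $\pi$ of $\eta$ is a union of blocks of $\xi$. Let $\alpha_\pi$ count those blocks by type, let $c_\pi$ be the type of $\pi$, and set
\[
F_t(\theta)(\xi,\eta)=\prod_{\pi\in\eta}(-1)^{|\alpha_\pi|-1}D^{\alpha_\pi}u_{c_\pi}(t,\theta).
\]
For all other pairs set $F_t(\theta)(\xi,\eta)=0$. These products are the factors of the forest energies in \cite{JL}. Define a second matrix, indexed by typed partitions, by
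\[
(G(\theta)w)(\xi)=\sum_c\sum_{B\ne\emptyset}(-1)^{|B|}D^{\alpha(B)}\psi_c(\theta)\,w(\xi^{B,c}).
\]

\begin{lem}\label{lem:FG}
We have $F_0(\theta)=\mathrm{Id}$ and $\partial_tF_t(\theta)=F_t(\theta)G(u(t,\theta))$.
\end{lem}
\begin{proof}
The first claim holds because $u(0,\theta)=\theta$. Put $f_{\alpha,c}=(-1)^{|\alpha|-1}D^\alpha u_c$. Fa\`a di Bruno's formula, applied to $\partial_tu_c=-\psi_c(u)$, gives
\[
\partial_tf_{\alpha,c}=\sum_B(-1)^{|B|}D^{\alpha(B)}\psi_c(u)\prod_{\pi\in B}f_{\alpha_\pi,c_\pi},
\]
where $B$ runs over the typed partitions of a set with $\alpha_i$ elements of type $i$. Now apply the product rule to $F_t(\theta)(\xi,\eta)$. Choosing a block of $\eta$, and a typed partition of the $\xi$-blocks inside it, amounts to choosing $(\xi',B,c)$ with $\xi'$ coarser than $\xi$ and $(\xi')^{B,c}=\eta$.
\end{proof}

The next lemma is the forest formula of \cite{JL}, extended to record the intermediate population sizes.

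\begin{lem}\label{lem:mesh}
Let $\la_1,\dots,\la_m\in(0,\infty)^d$, and put $\theta_m=\la_m$ and $\theta_{\ell-1}=\la_{\ell-1}+u(\Delta_\ell,\theta_\ell)$ for $2\le\ell\le m$. Let $\mathcal E$ be the event that the ancestral partitions across the mesh are $\xi_0,\dots,\xi_m$, where $\xi_m=\xi_*$. Then
\begin{equation}\label{eq:mesh}
\E_x\Big[\ind_{\mathcal E}\,Z(T)^k\prod_{\ell=1}^me^{-\ip{\la_\ell}{Z(t_\ell)}}\Big]=x^{n(\xi_0)}e^{-\ip{x}{u(\Delta_1,\theta_1)}}\prod_{\ell=1}^mF_{\Delta_\ell}(\theta_\ell)(\xi_\ell,\xi_{\ell-1}).
\end{equation}
\end{lem}
\begin{proof}
The factor $Z(T)^k$ turns the law of the sample into Lebesgue measure. Consider step $\ell$, given $Z(t_{\ell-1})=z$, and place one point at time $t_\ell$ for each block of $\xi_\ell$ according to Lebesgue measure.

Use the notation \eqref{eq:LK} at time $\Delta_\ell$. On type $c$ parents, the image of type $j$ Lebesgue measure under the parent map is $\dd S_j^{\ell,c}=b_{c,j}\dd a+\sum r_j\delta_a$, the sum being over the jumps $(a,r)$ of $S^{\ell,c}$. Points with a common parent must lie in the same jump. The multivariate Mecke formula \cite[Theorem 4.4]{LP} therefore gives, for any function $h\ge0$ of the positions of the parents,
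\begin{multline*}
\E\Big[e^{-\ip{\theta}{Z(t_\ell)}}\int\ind_{\{\text{the parents induce }\eta\}}\,h(\text{parents})\,\dd(\text{points})\Big]\\
=e^{-\ip{z}{u(\Delta_\ell,\theta)}}\prod_{\pi\in\eta}\Big(\sum_j\ind_{\alpha_\pi=\e_j}b_{c_\pi,j}+\int r^{\alpha_\pi}e^{-\ip{\theta}{r}}\mu_{c_\pi}(\dd r)\Big)\int h(a)\,\dd a,
\end{multline*}
where $a$ ranges over $\prod_\pi(0,z_{c_\pi})$. By \eqref{eq:LK}, the product equals $F_{\Delta_\ell}(\theta)(\xi_\ell,\eta)$. The parents are again distributed by Lebesgue measure, so we may apply this identity for $\ell=m,\dots,1$ in turn.
\end{proof}

\subsection{The transform of the driven coalescent}
Fix $\eta$. Let $P_t(\xi)$ be the conditional probability, given $Z$, that the chain started from $\xi$ at time $t$ reaches time $0$ in state $\eta$. Define $P_{t-}(\xi)$ in the same way, but ignoring the atom at $t$. Set $P_t(\xi)=0$ unless $Z(t)\succ n(\xi)$, and $P_{t-}(\xi)=0$ unless $Z(t-)\succ n(\xi)$. These quantities are functionals of the path of $Z$ on $[0,t]$ and $[0,t)$ respectively, so the first is adapted and the second is predictable.

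On an interval $[a,t]$ that is good for $\xi$, decomposing at the first transition gives
\[
P_t(\xi)=\Theta_\xi(a,t)P_a(\xi)+\sum_{B,c}\int_{(a,t]}\Theta_\xi(s,t)P_{s-}(\xi^{B,c})A_{\xi,B,c}(\dd s).
\]
This is the variation of constants formula for
\begin{equation}\label{eq:kolm}
\dd P_t(\xi)=\sum_{B,c}\big(P_{t-}(\xi^{B,c})-P_{t-}(\xi)\big)A_{\xi,B,c}(\dd t).
\end{equation}
Thus on good intervals $P(\xi)$ is c\`adl\`ag and of finite variation, with left limits $P_{t-}(\xi)$. The atomic part of \eqref{eq:kolm} also holds at every single time $t$ with $Z(t)\succ n(\xi)$.

Call any $[0,1]$-valued family with the properties listed in the last two paragraphs a \emph{solution}. One further example is the \emph{constant solution} $P_t(\xi)=\ind_{Z(t)\succ n(\xi)}$.

\begin{prop}\label{prop:key}
Let $P$ be a solution and put $W_t(\xi)=Z(t)^{n(\xi)}P_t(\xi)$. For $x\in\R^d_{\ge0}$ and $\la\in(0,\infty)^d$,
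\[
\E_x\big[e^{-\ip{\la}{Z(t)}}W_t\big]=e^{-\ip{x}{u(t,\la)}}F_t(\la)W_0 .
\]
\end{prop}

\begin{proof}
Fix $\xi$ and $\theta\in(0,\infty)^d$. Write $n=n(\xi)$, $\alpha=\alpha(B)$ and $g_0(z)=e^{-\ip{\theta}{z}}$.

\emph{Step 1: a Leibniz rule.} For $\alpha\ne0$ define
\begin{align*}
\Lc_{c,\alpha}g(z)={}&\sum_j\ind_{\alpha=\e_j}\kappa_{c,j}g(z)+2\beta_c\big(\ind_{\alpha=\e_c}\partial_cg(z)+\ind_{\alpha=2\e_c}g(z)\big)\\
&+\int\big(r^\alpha g(z+r)-\ind_{\alpha=\e_c}r_c\ind_{r_c\le1}g(z)\big)\nu_c(\dd r).
\end{align*}
Expanding $(z+r)^n=z^n+\sum_{B\ne\emptyset}r^{\alpha}z^{n-\alpha}$ and differentiating $z^ng$, we find
\begin{equation}\label{eq:leibniz}
\Lc(z^ng)=z^n\Lc g+\sum_c\sum_{B\ne\emptyset}z^{n-\alpha+\e_c}\Lc_{c,\alpha}g .
\end{equation}
Note that $n-\alpha+\e_c=n(\xi^{B,c})$. Also
\begin{equation}\label{eq:eigen}
\Lc g_0=\ip{z}{\psi(\theta)}g_0,\qquad\Lc_{c,\alpha}g_0=(-1)^{|\alpha|}D^\alpha\psi_c(\theta)g_0 .
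\end{equation}

\emph{Step 2: It\^o's formula away from the boundary.} Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put
\[
g_\eps(z)=g_0(z)\prod_{j:n_j>0}\chi(z_j/\eps),\qquad X_t=Z(t)^ng_\eps(Z(t)).
\]
We claim that for $t<\zeta$,
\begin{equation}\label{eq:ibp}
\dd\big(X_tP_t(\xi)\big)=P_{t-}(\xi)\,\dd X_t+X_t\sum_{B,c}\big(P_{t-}(\xi^{B,c})-P_{t-}(\xi)\big)A_{\xi,B,c}(\dd t).
\end{equation}
Split time at the successive stopping times at which $\min_{j:n_j>0}Z_j$ rises to at least $\eps$ and then falls to $\eps/2$. These do not accumulate before $\zeta$. An interval from a rise to a fall is good, because $Z$ has no negative jumps, and there \eqref{eq:ibp} is integration by parts. On the other intervals $X$ vanishes, except possibly at the right endpoint, where \eqref{eq:ibp} follows from the atomic part of \eqref{eq:kolm}.

At a jump from $z$ to $z+r$ we have $X_t\,y^\alpha(1-y)^{n-\alpha}=g_\eps(z+r)r^\alpha z^{n-\alpha}$. So by \eqref{eq:A} and \eqref{eq:comp}, the compensator of $X_tA_{\xi,B,c}(\dd t)$ is $z^{n-\alpha+\e_c}\Lc_{c,\alpha}g_\eps(z)\,\dd t$ at $z=Z(t)$. The drift of $X$ is given by \eqref{eq:leibniz}. In \eqref{eq:ibp}, the terms containing $P(\xi)$ with $\alpha\ne\e_c$ now cancel. Hence $g_\eps(Z(t))W_t(\xi)$ is a local martingale on $[0,\zeta)$ plus the integral of
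\begin{equation}\label{eq:drift}
\mathcal D_\eps(t)=W_t(\xi)\,\Lc g_\eps(Z(t))+\sum_c\sum_{B\ne\emptyset}W_t(\xi^{B,c})\,\Lc_{c,\alpha}g_\eps(Z(t)).
\end{equation}
We show next that $\mathcal D_\eps$ is bounded. Since $z^ng_\eps(z)$ is bounded and vanishes at infinity, stopping at the exit times from large balls then gives
\begin{equation}\label{eq:dynkin}
\E_x[g_\eps(Z(t))W_t(\xi)]=g_\eps(x)W_0(\xi)+\int_0^t\E_x[\mathcal D_\eps(s)]\,\dd s .
\end{equation}

\emph{Step 3: removing the cutoff.} Recall that $0\le W_t(\xi')\le Z(t)^{n(\xi')}$ for every $\xi'$.

Consider first the terms of \eqref{eq:drift} that contain $W_t(\xi)$, namely the first term and those with $\alpha=\e_c$. They vanish unless $z=Z(t)\succ n$. For such $z$ put $a_j=1+1/z_j$ if $n_j>0$, and $a_j=1$ otherwise. For $z'\ge z$ and $p\le2$ we have $|\partial_j^pg_\eps(z')|\le Ca_j^pg_0(z)$, with $C$ independent of $\eps$. Taylor's formula and \eqref{eq:int} give
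\[
|\Lc g_\eps(z)|\le Cg_0(z)\sum_cz_c\Big(a_c^2+\sum_ja_j\Big),\qquad|\Lc_{c,\e_c}g_\eps(z)|\le Cg_0(z)\sum_ja_j .
\]
After multiplication by $z^n$, these bounds are uniformly bounded in $z$. For fixed $z\succ n$ and small $\eps$, these terms coincide with the corresponding terms for $g_0$.

For $\alpha\ne\e_c$ we have $|\Lc_{c,\alpha}g_\eps|\le Cg_0$, so the remaining terms are also uniformly bounded. To find their limits, note that $g_\eps(z)\to g_0(z)\ind_{z\succ n}$, and that $W_t(\xi^{B,c})\ne0$ implies $z\succ n-\alpha+\e_c$. In the integral part, $r^\alpha\ne0$ then forces $z+r\succ n$. In the part with $\alpha=2\e_c$, we already have $z\succ n$. The indicator therefore matters only in the part $\kappa_{c,j}g_\eps$ with $\alpha=\e_j$ and $j\neq c$. Thus $\mathcal D_\eps\to\mathcal D_0-\mathcal R$ boundedly, where $\mathcal D_0$ is \eqref{eq:drift} with $g_0$ in place of $g_\eps$, and
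\[
\mathcal R(t)=g_0(Z(t))\sum_{c\ne j}\ \sum_{B:\alpha(B)=\e_j}\kappa_{c,j}W_t(\xi^{B,c})\ind_{Z_j(t)=0}\ \ge0 .
\]
So \eqref{eq:dynkin} holds for $g_0$ with integrand $\E_x[\mathcal D_0-\mathcal R]$.

For the constant solution, Dynkin's formula for $z^ng_0$ and \eqref{eq:leibniz} give the same identity with integrand $\E_x[\mathcal D_0]$. Hence $\int_0^t\E_x[\mathcal R(s)]\dd s=0$ for the constant solution. Its $\mathcal R$ dominates that of any other solution, so $\mathcal R$ can be dropped in all cases.

\emph{Step 4: characteristics.} Put $w(t,\theta)=\E_x[e^{-\ip{\theta}{Z(t)}}W_t]$. By Step 3 and \eqref{eq:eigen},
\[
w(t,\theta)=w(0,\theta)+\int_0^t\Big(-\sum_c\psi_c(\theta)\partial_{\theta_c}w(s,\theta)+G(\theta)w(s,\theta)\Big)\dd s .
\]
All $\theta$-derivatives of $w$ are bounded, uniformly in $t$ and locally uniformly in $\theta$. Hence $w$ is continuous. So are its first $\theta$-derivatives, being locally uniform limits of difference quotients, and therefore $w$ is $C^1$. By Lemma \ref{lem:FG}, the map $s\mapsto F_{t-s}(\la)\,w(s,u(t-s,\la))$ has zero derivative. Its values at $s=t$ and $s=0$ are the two sides of the claimed identity.
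\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Write $P^\eta$ for the solution with target $\eta$. At time $0$, the sum $\sum_\eta P^\eta$ equals the constant solution. Proposition \ref{prop:key} therefore gives
\[
\E_x\Big[e^{-\ip{\la}{Z(T)}}Z(T)^k\Big(1-\sum_\eta P_T^\eta(\xi_*)\Big)\Big]=0 .
\]
The integrand is non-negative, which proves (i).

For a single $\eta$, the proposition reads
\[
\E_z\big[e^{-\ip{\theta}{Z(t)}}Z(t)^{n(\xi)}P^\eta_t(\xi)\big]=z^{n(\eta)}e^{-\ip{z}{u(t,\theta)}}F_t(\theta)(\xi,\eta).
\]
Given $Z$, the probability that $\Pi(t_\ell)=\xi_\ell$ for all $\ell$ is a product of $m$ transition probabilities, of which the $\ell$th depends only on $Z$ restricted to $[t_{\ell-1},t_\ell]$. Apply the Markov property of $Z$ and the last display for $\ell=m,\dots,1$. This shows that $\Pi$ also satisfies \eqref{eq:mesh}. Since $Z(T)^k>0$ exactly on $\{T<\zeta,\ Z(T)\succ k\}$, uniqueness of Laplace transforms proves (ii).
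\end{proof}

\subsection{Time changes}
\begin{proof}[Proof of Theorem \ref{thm:timechange}]
The rates with $k=\alpha$ and $|\alpha|\ge3$ are moments that determine $x_cT_x^\#\nu_c$. The remaining rates then determine the other coefficients in \eqref{eq:local}. So the factorisation is equivalent to
\[
\kappa_{c,j}\frac{x_c}{x_j}=H(x)\kappa_{c,j}\quad(j\ne c),\qquad\frac{\beta_c}{x_c}=H(x)\beta_c,\qquad x_c\,\nu_c(xE)=H(x)\nu_c(E)
\]
for all Borel sets $E$. The three families in the theorem satisfy these relations.

Conversely, assume the relations hold. The function $H$ is continuous, being a ratio of rates. If $\nu_c\ne0$, then $H(x)/x_c$ is multiplicative, so it equals $\prod_jx_j^{-\gamma_j}$ for some reals $\gamma_j$. Suppose $\nu_c$ charges the face $\{r:r_j>0\iff j\in J\}$. Dilations of the coordinates outside $J$ fix this face pointwise, so $\gamma_j=0$ for $j\notin J$. By uniqueness of Haar measure, $\nu_c$ is a multiple of $\prod_{j\in J}r_j^{-1-\gamma_j}\dd r_j$ on the face.

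If $|J|\ge2$, this measure gives infinite mass to $\{r_j>1\}$ for $j\in J$, contrary to \eqref{eq:int}. Hence $J=\{j\}$ and $H(x)=x_cx_j^{-\gamma}$. By \eqref{eq:int}, $\gamma\in(0,2)$ if $j=c$, and $\gamma\in(0,1)$ otherwise. In the same way, $\beta_c>0$ corresponds to the triple $(c,j,\gamma)=(c,c,2)$, and $\kappa_{c,j}>0$ with $j\neq c$ corresponds to $(c,j,1)$. Two different triples give the same monomial $x_cx_j^{-\gamma}$ only when both have $j=c$ and $\gamma=1$. This leaves cases (i)--(iii).
\end{proof}

\section{Proofs of the results on large samples}\label{sec:largeproof}

\subsection{A deterministic maximal inequality}
Let $U(b,a)$, for $0\le a\le b\le t$, be $d\times d$ matrices that depend continuously on $(a,b)$ and satisfy $U(a,a)=\mathrm{Id}$ and $U(b,s)U(s,a)=U(b,a)$. Suppose their Euclidean operator norms are at most $K$, where $K\ge1$.

In our application, $s\mapsto U(b,s)x_s$ will be nearly a martingale for each fixed $b$. The next lemma reduces the supremum of $x$ to such processes on a family of intervals with bounded overlap.

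\begin{lem}\label{lem:max}
There is a finite family $\mathcal I$ of closed intervals, depending only on $U$ and forming a union of $d+1$ partitions of $[0,t]$, with the following property. For every bounded $x:[0,t]\to\R^d$ with $x_0=0$, and every $t'\le t$,
\[
\sup_{s\le t'}|x_s|\le C_0\max_{[a,b]\in\mathcal I,\ a\le t'}\ \sup_{a\le s\le b\wedge t'}|U(b,s)x_s-U(b,a)x_a| .
\]
The constant $C_0\geq1$ depends only on $d$ and $K$.
\end{lem}

\begin{proof}
We use the Euclidean norm; any other norm only changes $C_0$. It suffices to treat $t'=t$, since we may replace $x_s$ by $U(s,t')x_{t'}$ for $s>t'$. For a family $\mathcal I$, write $\omega$ for the maximum on the right with $t'=t$. Let $\sigma_1\ge\dots\ge\sigma_d$ denote singular values. We prove the following statement for $j=d,d-1,\dots,0$.

\begin{quote}
$(\mathrm S_j)$ Let $\tau\in(0,1]$, and let $I=[a,b]$ satisfy $\sigma_j(U(b,a))\ge\tau$, with no condition if $j=0$. Then there is a family containing $I$, and forming a union of $d-j+1$ partitions of $I$, such that $\sup_I|x_s|\le C(|x_a|+\omega)$ for all $x$. Here $C$ depends only on $d,K,j,\tau$.
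\end{quote}
The lemma is $(\mathrm S_0)$ with $\tau=1$. For $j\ge1$ and $s\in I$, the factorisation $U(b,a)=U(b,s)U(s,a)$ gives
\begin{equation}\label{eq:sv}
\sigma_j(U(b,s))\ge\tau/K .
\end{equation}
For $j=d$ take the family $\{I\}$. Then $|x_s|\le(K/\tau)|U(b,s)x_s|\le(K/\tau)(K|x_a|+\omega)$, which is $(\mathrm S_d)$.

Now assume $(\mathrm S_{j+1})$, and put $\tau'=\tau/(8K^3)$. Let $s_0=a$. Let $s_\ell$ be the first time after $s_{\ell-1}$ at which $\sigma_{j+1}(U(s_\ell,s_{\ell-1}))=\tau'$, or $b$ if there is no such time in $I$. By uniform continuity, $s_p=b$ for some finite $p$. Each $I_\ell=[s_{\ell-1},s_\ell]$ satisfies the hypothesis of $(\mathrm S_{j+1})$ with $\tau'$. Our family consists of $I$ and the families attached to the $I_\ell$. By $(\mathrm S_{j+1})$, it remains only to bound $|x_{s_\ell}|$ for $1\le\ell<p$.

Fix such an $\ell$, and put $W=U(s_\ell,s_{\ell-1})$ and $V=U(b,s_\ell)$, so that $\sigma_{j+1}(W)=\tau'$. We claim that
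\begin{equation}\label{eq:half}
|Wy|\le\frac{2K^2}{\tau}|VWy|+\frac12|y|\qquad\text{for all }y\in\R^d .
\end{equation}
For $j=0$ this holds because $\|W\|=\tau'$. For $j\ge1$, let $E$ be the orthogonal projection onto the span of the top $j$ right singular vectors of $W$, so that $\|W-WE\|=\tau'$. By \eqref{eq:sv},
\[
\sigma_j(VWE)\ge\sigma_j(VW)-K\tau'\ge\frac{\tau}{2K}.
\]
As $E$ has rank $j$, it follows that
\[
|Ey|\le\frac{2K}{\tau}|VWEy|\le\frac{2K}{\tau}\big(|VWy|+K\tau'|y|\big).
\]
Inserting this into $|Wy|\le K|Ey|+\tau'|y|$ proves \eqref{eq:half}.

Since $I_\ell$ and $I$ belong to the family, we have $|x_{s_\ell}|\le|Wx_{s_{\ell-1}}|+\omega$ and $|VWx_{s_{\ell-1}}|\le K|x_a|+\omega$. Hence \eqref{eq:half} gives
\[
|x_{s_\ell}|\le\frac12|x_{s_{\ell-1}}|+\frac{2K^2}{\tau}(K|x_a|+\omega)+\omega .
\]
Iterating this inequality bounds $|x_{s_\ell}|$ by $C(|x_a|+\omega)$, uniformly in $\ell$.
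\end{proof}

\subsection{The uniform approximation}
From now on $|\cdot|$ is the supremum norm on $\R^d$. Write the flow in logarithmic coordinates as $\phi_t(y)=\log u(t,e^y)$. Its vector field is $f_c(y)=-e^{-y_c}\psi_c(e^y)$, so that $\partial_t\phi_t(y)=D\phi_t(y)f(y)$.

\begin{lem}\label{lem:flow}
For all $t\ge0$ and $y,h\in\R^d$,
\[
|D\phi_t(y)h|\le|h|\qquad\text{and}\qquad|\phi_t(y+h)-\phi_t(y)-D\phi_t(y)h|\le2|h|^2 .
\]
\end{lem}
\begin{proof}
For $a\ge0$, both $ae^{-a}$ and $a^2e^{-a}/2$ are at most $1-e^{-a}$. So \eqref{eq:LK} gives $\partial_ju_c\ge0$ and
\[
\sum_j\theta_j\partial_ju_c\le u_c,\qquad\sum_{i,j}\theta_i\theta_j|\partial_i\partial_ju_c|\le2u_c .
\]
The first inequality is the bound on $D\phi_t$. Together, they show that the second derivatives of each component of $\phi_t$ have absolute values summing to at most $2+1+1=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
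Constants $C$ depend only on $\Lambda$ and $\psi$. For a transition $n\to n'$ of $N$ from a state with positive coordinates, write $q(n,n')$ for its rate and $\delta=(n'-n)/n$ for its relative size. Since $n_j'\le n_j+1$, we have $|\delta|\le1$.

\emph{Step 1: removing large transitions.} We first check that
\begin{equation}\label{eq:down}
\sum_{n'}q(n,n')(\delta_j^-)^2\le C .
\end{equation}
Single type changes and pair mergers that reduce $n_j$ have total rate at most $Cn_j^2$, and $\delta_j^-=1/n_j$ for each of them. At a $Q_c$-event with mark $s$, let $L$ be the binomial$(n_j,s_j)$ number of selected type $j$ blocks. If $c\ne j$, then $(\delta_j^-)^2\le L/n_j$, which has mean $s_j$. If $c=j$, then $(\delta_j^-)^2\le L(L-1)/n_j^2$, which has mean at most $s_j^2$. The integrability of the $Q_c$ now gives \eqref{eq:down}.

Call a transition \emph{large} if $\delta_j<-1/2$ for some $j$. By \eqref{eq:down}, large transitions have total rate at most $C$. Suppressing them changes $N$ on $[0,t]$ with probability at most $Ct$, so from now on we suppress them. The modified chain, still called $N$ with rates $q$, has finitely many states, all with positive coordinates. Since $\psi$ matches $\Lambda$, it satisfies
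\begin{equation}\label{eq:mean}
\Big|\sum_{n'}q(n,n')\delta-f(\log n)\Big|\le C .
\end{equation}

\emph{Step 2: the total noise.} Put
\[
\Gamma(n)=1+\sum_{n'}q(n,n')|\delta|^2,\qquad J(t)=\int_0^t\Gamma(N(s))\,\dd s .
\]
An increase of $n_j$ lowers $1/n_j$ by $1/(n_j(n_j+1))\ge\delta_j^2/2$. A decrease of $n_j$ by $D\geq1$ raises $1/n_j$ by at most $2D/n_j^2\le2\delta_j^2$. Dynkin's formula for $1/N_j$ and \eqref{eq:down} give
\[
0\le\frac1{k_j}-\frac12\,\E\int_0^t\sum_{n'}q(N(s),n')(\delta_j^+)^2\,\dd s+Ct .
\]
Combining this with \eqref{eq:down}, we obtain
\begin{equation}\label{eq:J}
\E J(t)\le C\Big(t+\frac1{\min_jk_j}\Big).
\end{equation}

\emph{Step 3: one interval.} Let $Y_s=\log N(s)$. Its jumps satisfy $|\log(1+\delta)|\le2|\delta|$ and $|\log(1+\delta)-\delta|\le|\delta|^2$. For $I=[a,b]$, the process $s\mapsto\phi_{b-s}(Y_s)$ on $I$ has drift
\[
-D\phi_{b-s}(Y_s)f(Y_s)+\sum_{n'}q(N(s),n')\big(\phi_{b-s}(Y_s+\log(1+\delta))-\phi_{b-s}(Y_s)\big).
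\]
By Lemma \ref{lem:flow} and \eqref{eq:mean}, this has norm at most $C\Gamma(N(s))$. The predictable quadratic variation of the martingale part also grows at rate at most $C\Gamma(N(s))$. Put $\omega(I)=\sup_{s\in I}|\phi_{b-s}(Y_s)-\phi_{b-a}(Y_a)|$. The inequalities of Doob and Markov give, for $\eps\le1$,
\begin{equation}\label{eq:omega}
\P(\omega(I)>\eps)\le C\eps^{-2}\,\E[J(b)-J(a)].
\end{equation}
Also, $Y$ has a jump larger than $\eps$ on $[0,t]$ with probability at most $4\eps^{-2}\E J(t)$.

\emph{Step 4: all times at once.} Put
\[
X_s=Y_s-\phi_s(\log k),\qquad U(b,a)=D\phi_{b-a}(\phi_a(\log k)).
\]
Then $X_0=0$, and we must bound $\sup_{s\le t}|X_s|$. The matrices $U$ are deterministic and satisfy the hypotheses of Lemma \ref{lem:max} with $K=\sqrt d$. Let $\mathcal I$ and $C_0$ be given by that lemma. By Lemma \ref{lem:flow}, for $s\in I=[a,b]$,
\begin{equation}\label{eq:lin}
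|U(b,s)X_s-U(b,a)X_a|\le\omega(I)+2|X_s|^2+2|X_a|^2 .
\end{equation}

After enlarging the constant in the theorem, we may assume $\eps\le1/(16C_0)$. Consider the event that $\omega(I)\le\eps/(4C_0)$ for all $I\in\mathcal I$, and that all jumps of $Y$ on $[0,t]$ are at most $\eps$. Since $\mathcal I$ is a union of $d+1$ partitions, \eqref{eq:omega} shows that this event fails with probability at most $C\eps^{-2}\E J(t)$.

On this event, suppose $|X_s|>\eps$ for some $s\le t$, and let $t'$ be the infimum of such times. Then $m=\sup_{s\le t'}|X_s|$ lies in $[\eps,2\eps]$. But Lemma \ref{lem:max} and \eqref{eq:lin} give
\[
m\le\frac\eps4+4C_0m^2\le\frac\eps4+\frac m2,
\]
a contradiction. The theorem now follows from \eqref{eq:J}.
\end{proof}

\subsection{Coming down from infinity}

\begin{lem}\label{lem:match}
\begin{enumerate}
\item[(i)] On $(0,\infty)^d$, the map $-\Phi$ is a branching mechanism, possibly with killing. It satisfies Grey's condition if \eqref{eq:cdi} holds.
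\item[(ii)] If $\psi$ is as in \eqref{eq:psi} and $x\in(0,\infty)^d$, then $\psi^x(q)=x\psi(q/x)$ is a branching mechanism that matches $\Lambda^x$. Its Laplace exponent is $x\,u(t,q/x)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) In \eqref{eq:Phi} substitute $r_j=-\log(1-s_j)$, so that $(1-s)^q=e^{-\ip{q}{r}}$. The image of $Q_c$ restricted to $[0,1)^d$ satisfies \eqref{eq:int}. The rest of $Q_c$ has finite mass, and contributes a killing term and a multiple of $q_c$. Since $|1-e^{-r}-r\ind_{r\le1}|\le r^2\wedge1$, the change of compensator contributes another multiple of $q_c$. This gives the form \eqref{eq:psi} with killing.

For $q\ge1$ we have $0\le e^{-qs}-(1-s)^q\le qs^2/2$. So the $c$th component of this mechanism at $q\e_c$ is $\psi_c^\Lambda(q)+O(q)$. By convexity, \eqref{eq:cdi} forces $\psi_c^\Lambda(q)/q\to\infty$, and Grey's condition follows.

(ii) The mechanism $\psi^x$ has parameters $\kappa_{c,j}x_c/x_j$ for $j\ne c$, $\beta_c/x_c$, and $x_c$ times the image of $\nu_c$ under $r\mapsto r/x$. Its Laplace exponent is as stated, and its local coalescent at $(1,\dots,1)$ is $\Lambda^x$. So we may assume $x=(1,\dots,1)$. Then, for $q\in[1,\infty)^d$,
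\[
\Phi_c(q)+\psi_c(q)=\int\Big(e^{-\ip{q}{r}}-\prod_j(1+r_j)^{-q_j}\Big)\nu_c(\dd r)+O(q_c).
\]
The integrand is bounded in absolute value by $\sum_j((1+r_j)^{-q_j}-e^{-q_jr_j})$. Each summand is at most one. For $r_j\le1$ it is also at most
\[
\tfrac12q_jr_j^2e^{-q_jr_j/2}\le\min(q_jr_j^2,r_j).
\]
Use the first bound in this minimum for $j=c$ and the second for $j\ne c$, and apply \eqref{eq:int}.
\end{proof}

The next lemma is the analytic side of the multitype extinction criterion; compare \cite{CM}.

\begin{lem}\label{lem:grey}
Let $\psi$, possibly with killing, satisfy Grey's condition. Then $v(t)=u(t,\infty)$ is finite for $t>0$. It is the unique solution of $\dot v=-\psi(v)$ in $(0,\infty)^d$ with $v_c(0+)=\infty$ for every $c$.
\end{lem}
\begin{proof}
Put $h(q)=\min_c\psi_c(q\e_c)$. Then $\int^\infty\dd q/h(q)<\infty$, and $h(q)/q\to\infty$ by convexity. From \eqref{eq:psi} and \eqref{eq:int},
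\[
\psi_c(\theta)\ge\psi_c(\theta_c\e_c)-C(1+|\theta|).
\]
So $m(t)=|u(t,\la)|$ satisfies $\dot m\le-h(m)/2$ almost everywhere on the set where $m$ exceeds a fixed level. This bounds $m(t)$ for $t>0$, independently of $\la$.

Passing to the limit in the flow property gives $v(t+s)=u(s,v(t))$, so $v$ solves the equation. Since $v(t)\ge u(t,\la)$ for all $\la$, we have $v_c(0+)=\infty$. If $w$ is another such solution, then $w(t)=u(t-s,w(s))$. For any $\la$ and all small $s$, monotonicity gives $u(t-s,\la)\le w(t)\le v(t-s)$. Let $s\downarrow0$ and then $\min_c\la_c\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed} and Theorem \ref{thm:same}(i)]
Let $\psi$ be any mechanism that matches $\Lambda$ and satisfies Grey's condition, and put $v=u(\cdot,\infty)$. Let $N^{(p)}$ count the blocks of the restriction of the coalescent to the first $p$ initial blocks of each type. For every $s>0$ we have $N^{(p)}(s)\uparrow N(s)$ and $u(s,(p,\dots,p))\uparrow v(s)$ as $p\to\infty$.

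So if the event in \eqref{eq:speed} occurs, then the event of Theorem \ref{thm:uniform} occurs for $N^{(p)}$ for all large $p$. Fatou's lemma gives \eqref{eq:speed}. The supremum in \eqref{eq:speed} is monotone in $t$, so it tends to zero almost surely as $t\downarrow0$.

By Lemmas \ref{lem:match} and \ref{lem:grey}, the choice $\psi=-\Phi$ proves Theorem \ref{thm:speed}. The choice $\psi^x$, whose solution from infinity is $x\,u(t,\infty)$, proves Theorem \ref{thm:same}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:same}(ii)]
We use a product martingale of the classical kind found in \cite{Grey}. Work conditionally on $\{T<\zeta\}$, and put $\bar v_c(t)=v_c(t)-u_c(t,0)$. As $t\downarrow0$ we have $u(t,0)\to0$, $u(t,\la)\to\la$ and $\bar v_c(t)\sim v_c(t)\to\infty$.

Since $u_c(t,\cdot)$ is bounded, in \eqref{eq:LK} we have $b_c=0$, and $\mu_c$ has total mass $\bar v_c(t)$. By Theorem \ref{thm:exact}, we may compute on any mesh whose last interval is $[T-t,T]$. The subordinators in the last step are compound Poisson, with independent killing. The infinite sample meets every one of their jumps, so its ancestors at time $T-t$ are exactly the jump positions. This has two consequences.

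First, given $Z(T-t)$, the variable $M_c(t)$ is Poisson with mean $Z_c(T-t)\bar v_c(t)$. Hence $M_c(t)/v_c(t)\to Z_c(T)$ in probability. Also, the total number of ancestors is finite and monotone in $t$. On each interval $[t,T]$, the process $M$ therefore equals the block count of a finite sample, and is a step function.

Second, given the earlier steps and the jump positions, the jump sizes are independent with laws $\mu_c/\bar v_c(t)$. These data determine $M(t')$ at all mesh points $t'\ge t$. So for $\la\in(0,\infty)^d$,
\[
\E\big[e^{-\ip{\la}{Z(T)}}\,\big|\,M(t'),\ t\le t'\le T\big]=\prod_c\Big(1-\frac{u_c(t,\la)-u_c(t,0)}{\bar v_c(t)}\Big)^{M_c(t)}.
\]
The right side is a bounded martingale as $t$ decreases, so it converges almost surely as $t\downarrow0$. Its negative logarithm is
\[
(1+o(1))\sum_c\la_c\frac{M_c(t)}{v_c(t)},
\]
which converges in probability to $\ip{\la}{Z(T)}$. This convergence therefore holds almost surely. Taking $d$ linearly independent values of $\la$ completes the proof.
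\end{proof}

\end{document}
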